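\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\C{\mathcal{C}}
\def\Y{\mathcal{Y}}
\def\EL{\mathcal{EL}}
\def\ML{\mathcal{ML}}
\def\PML{\mathcal{PML}}
\def\MCG{\mathrm{MCG}}
\def\QI{\mathrm{QI}}
\def\Sp{\mathrm{Sp}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Rigidity of quotients of the curve complex.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which quotients of the curve complex are quasi-isometrically
rigid: an unbounded space obtained by coning off an invariant family of
uniformly quasiconvex sets is rigid if and only if it has one end.  We then
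prove that the compression body graph, in genus at least three, and the
co-symmetric curve graph, in genus at least four, have path connected and
locally path connected Gromov boundaries.  Hence the quasi-isometry group of
each is the extended mapping class group.

Subject code: 20F65, 57K20, 57K30.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be an orientable surface of finite type, and let $\Y$ be a family of
uniformly quasiconvex subsets of the curve complex $\C(S)$, invariant under
the mapping class group $\MCG(S)$.  Coning off every member of $\Y$ produces
a Gromov hyperbolic space on which $\MCG(S)$ still acts.  We call such a
space a \emph{quotient} of $\C(S)$.

Rafi and Schleimer \cite{RS11} proved that the curve complex is
\emph{rigid}: each of its quasi-isometries is a bounded distance from a
simplicial automorphism.  Passing to a quotient destroys much of the
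geometry, and it is not clear that what remains determines the mapping class
group, or even the surface.  We say a quotient is rigid if each of its
quasi-isometries is a bounded distance from the map induced on curves by an
element of the extended mapping class group $\MCG^\pm(S)$.

The motivating examples are the three quotients studied by Maher, Masai and
Schleimer \cite{MMS}, who showed that they are unbounded and that every
loxodromic element acts WPD.

Disc sets: For $S$ closed, cone off the set $D(V)$ of meridians of each
compression body $V$ bounded by $S$.  The result, $\C_D(S)$, is
quasi-isometric to the compression body graph of Biringer and Vlamis
\cite{BV}, and to the graph of handlebodies \cite{MS}.

Symmetric sets: For each orbifold cover $S \to S'$ of degree at least two,
cone off the set of components of preimages of curves in $S'$.  The result is
the co-symmetric curve graph $\C_q(S)$.

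Train track sets: For each non-maximal train track, cone off the set of
curves it carries.  The result is $\C_\tau(S)$.

Call a graph \emph{one-ended} if the complement of every bounded set has
exactly one unbounded component.  Write $\QI(X)$ for the group of
quasi-isometries of $X$ modulo bounded distance, and $\xi(S) = 3g - 3 + n$ for
the complexity of a surface of genus $g$ with $n$ punctures.  Our first
result applies to every quotient.

\begin{theorem}\label{thm:dichotomy}
Suppose that $\xi(S) \ge 2$ and that $S$ is not the twice punctured torus.
Let $X$ be an unbounded quotient of $\C(S)$.
\begin{enumerate}[(a)]
\item If $X$ is one-ended, then every quasi-isometry from $X$ to a quotient
of $\C(S)$ is a bounded distance from the map induced by an element of
$\MCG^\pm(S)$.
\item If $X$ is not one-ended, then $\QI(X)$ is uncountable.
\end{enumerate}
In particular, $X$ is rigid if and only if it is one-ended.
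\end{theorem}

Both cases occur.  Bestvina, Bromberg and Rasmussen \cite{BBR} showed that
$\C_\tau(S)$ is a quasi-tree, as announced by Hamenst\"adt, so it falls under
(b).  We show that the other two examples fall under (a).

\begin{theorem}\label{thm:examples}
Let $X$ be one of the following:
\begin{itemize}
\item $\C_D(S)$, where $S$ is closed of genus at least three, or
\item $\C_q(S)$, where $S$ has genus at least four, or has genus three and at
least one puncture.
\end{itemize}
Then the Gromov boundary of $X$ is path connected and locally path connected,
$X$ is one-ended, and the natural map $\MCG^\pm(S) \to \QI(X)$ is an
isomorphism.
\end{theorem}

Sections \ref{sec:compression} and \ref{sec:symmetric} contain more detailed
statements.  We do not treat the remaining surfaces of small genus.  The
quasi-isometry type of a one-ended quotient also determines the genus.

\begin{corollary}\label{cor:genus}
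Let $S$ and $S'$ be closed surfaces of genus at least two.  Any
quasi-isometry from a one-ended quotient of $\C(S)$ to a quotient of $\C(S')$
is a bounded distance from the map induced by a homeomorphism $S \to S'$.  In
particular, a compression body graph of genus at least three is not
quasi-isometric to a compression body graph of any other genus, nor to the
curve complex of any closed surface.
\end{corollary}

Biringer and Vlamis \cite{BV} showed that simplicial automorphisms of the
compression body graph come from mapping classes, and Theorem
\ref{thm:examples} is the coarse counterpart of their theorem.  Its
connectivity statement extends Gabai's theorem \cite{Gab09} on the boundary
of $\C(S)$, which we use as an input.  For a single handlebody, Lecuire
\cite{Lec} proved that the Masur domain in $\PML(S)$ is connected.  Here we
need paths of ending laminations, at every scale, which miss the limit sets
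of all handlebodies at once.  Quotients by normal subgroups are a different
construction; for rigidity and connectivity results in that setting see
Mangioni and Sisto \cite{MaS} and Choi and Talbott \cite{CT}.

The proof of Theorem \ref{thm:dichotomy}(a) follows the plan of \cite{RS11}.
Paths around balls are used to recognize cobounded pairs of laminations, the
quasi-isometry is lifted to the mapping class group, and the rigidity theorem
of Behrstock, Kleiner, Minsky and Mosher \cite{BKMM} and Hamenst\"adt
\cite{Ham} is applied.  The new issue is that long geodesics of $\C(S)$ may
be crushed in $X$.  We show that paths around balls detect this as well.

For Theorem \ref{thm:examples} we use Dehn twists to turn paths in the pants
graph into paths of ending laminations.  Moving fixed paths of laminations by
mapping classes is also a theme of \cite{LS} and \cite{CH}.  The main step is
Proposition \ref{prop:network}: for any handlebody, there is a connected
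family of disc-busting multicurves which is invariant under a \emph{finite
index} subgroup of the mapping class group.  This is arithmetic in nature,
and depends on theorems of Johnson \cite{Joh} and Tits \cite{Tits}.

\section{Quasi-isometries of quotients}\label{sec:qi}

Throughout, $\xi(S) \ge 2$.  We write $G = \MCG(S)$, with a word metric
$d_G$, and $\C$ for the one-skeleton of $\C(S)$.  Fix a complete marking $m$
and a base curve $o$ of $m$.  For $h \in G$ and a subsurface $W$ we
abbreviate the subsurface projection distance $d_W(hm, \cdot)$ to
$d_W(h, \cdot)$.  Subsurfaces are essential and may be annuli.  We use the
following facts, in which $M$ depends only on these choices.

\begin{enumerate}[(F1)]
\item The graph $\C$ is hyperbolic \cite{MM1}, and its boundary is the space
$\EL$ of ending laminations.  A sequence of curves converges to
$\lambda \in \EL$ if and only if all of its accumulation points in $\PML$ are
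supported on $\lambda$ \cite{Kla}.  Any two points of $\C \cup \EL$ are
joined by a geodesic \cite[Lemma 5.14]{Min}.

\item If every vertex of a finite or infinite geodesic cuts a proper
subsurface $W$, then its endpoints satisfy $d_W \le M$ \cite[Theorem
3.1]{MM2}.

\item For all $W \subseteq S$ we have $d_W(h,k) \le M d_G(h,k) + M$.
Conversely, $d_G(h,k)$ is bounded in terms of $\sup_{W \subseteq S} d_W(h,k)$
\cite[Theorem 6.12]{MM2}.

\item Any $h, k \in G$ are joined by a path in the Cayley graph whose
vertices $u$ all have $uo$ within distance $M$ of a geodesic $[ho, ko]$.
Such a path comes from resolving a hierarchy \cite{MM2}.

\item Suppose that $\lambda, \mu \in \EL$ are distinct and
$d_W(\lambda,\mu) \le K$ for all proper $W$.  For each vertex $x$ of a
geodesic from $\lambda$ to $\mu$ there is $h \in G$ such that $d_\C(ho, x)$
and all $d_W(h,\lambda)$, for $W$ proper, are bounded in terms of $K$.  The
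two invariant laminations of a pseudo-Anosov map satisfy the hypothesis for
some $K$.  See \cite[Sections 2 and 3]{RS11}.
\end{enumerate}

Let $\Y$ be a $G$-invariant family of $Q$-quasiconvex sets of vertices of
$\C$.  As our model for the quotient we take the graph $X$ obtained from $\C$
by joining any two vertices which lie in a common member of $\Y$.  Thus
$d_X \le d_\C$.  The graph $X$ is hyperbolic, and geodesics of $\C$ are
uniform reparameterized quasigeodesics in $X$ \cite{Bow, KR}.  So there is a
constant $A$ such that
\begin{equation}\label{eq:aligned}
d_X(u,v) + d_X(v,w) \le d_X(u,w) + A
\end{equation}
whenever $u, v, w$ lie in this order on a geodesic of $\C$.  Following
Dowdall and Taylor \cite[Theorem 3.2]{DT}, we identify $\partial X$ with the
subspace of $\EL$ consisting of endpoints of geodesic rays which are
unbounded in $X$.  Gromov products $(\cdot | \cdot)_x$ are always taken in
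$X$.  For the rest of this section all quotients are unbounded.

\subsection{Ends of quotients}

\begin{lemma}\label{lem:axes}
There are elements $\phi_1, \phi_2 \in G$ acting loxodromically on $X$, and a
constant $c$, with the following property.  For any vertices $b$ and $x$,
some conjugate of $\phi_1$ or $\phi_2$ has an invariant quasigeodesic axis in
$X$ which passes within $c$ of $x$, and stays at least $d_X(b,x) - c$ from
$b$.
\end{lemma}

\begin{proof}
The action on $X$ is cobounded, so there is a loxodromic element $\phi_1$
\cite[Section 3]{CCMT}.  It is also loxodromic on $\C$, so it is
pseudo-Anosov.  Let $\phi_2$ be a conjugate of $\phi_1$ sharing no invariant
lamination with it, and fix an axis for each.  After translating, we may
assume that $x$ is uniformly close to $o$.  The four endpoints of the axes
are distinct, so $b$ has large Gromov product at $o$ with at most one of
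them.  One of the two axes does not have that endpoint, and this axis is as
required.
\end{proof}

Let $B$ be a bounded set of vertices of $X$.  Two vertices with large enough
Gromov product at a fixed point of $B$ are joined by a geodesic missing $B$.
So each point of $\partial X$ determines an unbounded component of
$X \setminus B$, and this assignment is locally constant.  By Lemma
\ref{lem:axes} every unbounded component contains an axis, so it is
determined by some boundary point.  Therefore $X$ is one-ended exactly when
any two quasigeodesic rays can be joined outside of any ball.  In particular,
being one-ended is a quasi-isometry invariant of quotients, and we have the
following.

\begin{corollary}\label{cor:connected}
If $\partial X$ is connected, then $X$ is one-ended. \qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(b)]
Suppose that $B$ is bounded, and that $E$ and $E'$ are distinct unbounded
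components of $X \setminus B$.  By Lemma \ref{lem:axes} there is a loxodromic
element with an axis $\alpha$ contained in $E'$.  A shortest path from a
vertex of $E$ to $\alpha$ passes through $B$, so the nearest point projection
of $E \cup B$ to $\alpha$ is bounded.  Hence this loxodromic has a power $h$
for which the sets $h^j(E \cup B)$, with $j \in \Z$, are pairwise disjoint.

Given $J \subseteq \Z$, define an involution $f_J$ of the vertices of $X$ as
follows.  For each $j \in J$, it agrees with $h$ on $h^{2j}E$ and with
$h^{-1}$ on $h^{2j+1}E$.  Elsewhere it is the identity.  If an edge $(u,v)$
has $u \in h^jE$ and $v \notin h^jE$, then $v$ lies in $h^jB$ and is fixed by
$f_J$.  Thus
\[ d_X(f_J u, f_J v) \le 1 + \sup_{b \in B} d_X(b, hb) < \infty. \]
Every other edge is sent to an edge.  So $f_J$ is a Lipschitz involution, and
hence a quasi-isometry.

If $j \in J \setminus J'$ and $u \in h^{2j}E$, then
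$d_X(f_J u, f_{J'} u) = d_X(hu, u) \ge d_X(u, h^{2j}B)$, which is unbounded.
So distinct sets $J$ give distinct elements of $\QI(X)$.
\end{proof}

\subsection{Tame laminations}

A geodesic of $\C$ is \emph{$K$-undistorted} if
$d_\C(u,v) \le K d_X(u,v) + K$ for all of its vertices $u$ and $v$.

\begin{definition}
A pair of distinct laminations $\lambda, \mu \in \EL$ is \emph{$K$-tame} if
$d_W(\lambda,\mu) \le K$ for all proper $W$, and some geodesic from $\lambda$
to $\mu$ is $K$-undistorted.  For $h \in G$, let $T_K(h)$ be the set of
$\lambda \in \EL$ such that $d_W(h,\lambda) \le K$ for all proper $W$, and
some geodesic ray from $ho$ to $\lambda$ is $K$-undistorted.
\end{definition}

Note that $T_K(h) = h T_K(1) \subseteq \partial X$.

\begin{lemma}\label{lem:tame}
For every $K$ there is a $K'$ such that the following hold.
\begin{enumerate}[(1)]
\item Any two distinct points of $T_K(h)$ form a $K'$-tame pair.
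\item If $\lambda \in T_K(h)$ and $(\lambda,\mu)$ is $K$-tame, then
$\mu \in T_{K'}(h)$.
\item If $d_G(h,k) \le K$, then $T_K(h) \subseteq T_{K'}(k)$.
\item If $(\lambda,\mu)$ is $K$-tame and $x$ is a vertex of a geodesic
joining them, then there is $h \in G$ with $d_\C(ho,x) \le K'$ and
$\lambda, \mu \in T_{K'}(h)$.
\item If $T_K(h) \cap T_K(k) \ne \emptyset$ and $d_X(ho,ko) \le K$, then
$d_G(h,k) \le K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $d_X \le d_\C$, a geodesic in a bounded neighbourhood of an undistorted
geodesic is undistorted, with controlled constant.  Now suppose two sides of
a possibly ideal triangle in $\C$ are undistorted.  The third side is a union
of two subgeodesics, each uniformly close to one of the other sides.  By
\eqref{eq:aligned} the estimates for the two pieces may be added, so the
third side is undistorted too.

This observation, the triangle inequality for $d_W$, and (F3) give (1), (2)
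and (3).  Part (4) follows from (F5).  For (5), the observation shows that
$[ho,ko]$ is undistorted, which bounds $d_\C(ho,ko)$.  Also $d_W(h,k) \le 2K$
for all proper $W$, so (F3) applies.
\end{proof}

Let $\lambda_0$ and $\mu_0$ be the invariant laminations of the element
$\phi_1$ of Lemma \ref{lem:axes}.  The orbit of $o$ under $\phi_1$ is a
quasigeodesic in both $\C$ and $X$, so by (F5) this pair is tame.  By parts
(4) and (3) of Lemma \ref{lem:tame}, there is a $K_0$ with
$\lambda_0, \mu_0 \in T_{K_0}(1)$.

\subsection{Detours}

We now describe tameness using only the geometry of $X$.

\begin{definition}
Let $\lambda, \mu \in \partial X$ and let $x$ be a vertex.  An
\emph{$R$-detour} for $(\lambda,\mu)$ at $x$ is an edge path in $X$, missing
the ball $B_X(x,R)$, from a vertex $p$ with $(p|\lambda)_x \ge R$ to a vertex
$q$ with $(q|\mu)_x \ge R$.
\end{definition}

\begin{lemma}\label{lem:detours exist}
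Suppose $X$ is one-ended.  For all $K$ and $R$ there is an $L$ such that, if
$(\lambda,\mu)$ is $K$-tame and $(\lambda|\mu)_x \le K$, then there is an
$R$-detour at $x$ of length at most $L$.
\end{lemma}

\begin{proof}
Let $\ell \colon \Z \to \C$ be a $K$-undistorted geodesic from $\lambda$ to
$\mu$.  It is a quasigeodesic in $X$, so we may parameterize it so that
$d_X(x,\ell(0))$ is bounded in terms of $K$.  For each $t$, Lemma
\ref{lem:tame}(4) gives $h_t \in G$ with $h_t o$ close to $\ell(t)$ and
$\lambda \in T_{K'}(h_t)$.  By Lemma \ref{lem:tame}(5), the distances
$d_G(h_t,h_{t+1})$ are bounded in terms of $K$.  Increasing $R$ by an amount
depending only on $K$, we may assume that $x = h_0 o$.

There is a $t$, depending only on $K$ and $R$, such that $p = h_{-t}o$ and
$q = h_t o$ satisfy $(p|\lambda)_x \ge R$ and $(q|\mu)_x \ge R$, and lie in
unbounded components of $X \setminus B_X(x,R)$.  As $X$ is one-ended, $p$ and
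$q$ can be joined outside this ball.  Finally, the pair
$(h_0^{-1}h_{-t}, h_0^{-1}h_t)$ lies in a finite subset of $G \times G$
depending only on $K$ and $R$.  So only finitely many triples $(x,p,q)$ arise
up to the action of $G$, and the length of a shortest such path is bounded.
\end{proof}

\begin{lemma}\label{lem:detours suffice}
There is an $R_0$, depending only on $X$, such that for every $L$ there is a
$K$ with the following property.  Let $\ell$ be a geodesic of $\C$ joining
$\lambda, \mu \in \partial X$.  If there is an $R_0$-detour of length at most
$L$ at every vertex of $\ell$, then $(\lambda,\mu)$ is $K$-tame.
\end{lemma}

\begin{proof}
Consider a detour at $x \in \ell$, from $p$ to $q$.  Replace each of its
edges $(a,b)$ by a geodesic of $\C$.  By quasiconvexity, this geodesic stays
within $X$-distance $Q+1$ of $a$.  Add geodesic rays of $\C$ from $p$ to
$\lambda$ and from $q$ to $\mu$.  These are reparameterized quasigeodesics in
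$X$, so their $X$-distance from $x$ is at least $R_0$ minus a uniform
constant.  We obtain:
\begin{itemize}
\item[($*$)] a concatenation of at most $L+2$ geodesics of $\C$, running from
$\lambda$ to $\mu$, at $X$-distance at least $R_0 - c_0$ from $x$.
\end{itemize}
Here $c_0$ depends only on $X$.  By hyperbolicity of $\C$ there is a
$c_1 \ge 3$ such that any geodesic at distance at least $c_1$ from a geodesic
segment has nearest point projection to that segment of diameter at most
$c_1$.  Put $R_0 = c_0 + c_1 + 3A + 1$.

Let $W$ be a proper subsurface.  If every vertex of $\ell$ cuts $W$, then
$d_W(\lambda,\mu) \le M$.  Otherwise some $x \in \ell$ misses $W$.  Any curve
missing $W$ is within $\C$-distance two of $x$, so every vertex of ($*$) cuts
$W$.  By (F2), $d_W(\lambda,\mu) \le (L+2)M$.

Now let $I$ be a subsegment of $\ell$ of $X$-diameter at most $3A+1$, and
apply ($*$) at a vertex of $I$.  Each geodesic in ($*$) has $X$-distance, and
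so $\C$-distance, at least $c_1$ from $I$.  The two ends of ($*$) project
uniformly close to the two endpoints of $I$.  Hence the length of $I$ is at
most $(L+2)c_1$ plus a uniform constant.

So there is an $N$, depending only on $L$, such that every subsegment of
$\ell$ of length $N$ has $X$-diameter greater than $3A+1$.  By
\eqref{eq:aligned} its endpoints are at $X$-distance greater than $A+1$.
Applying \eqref{eq:aligned} repeatedly gives
$d_X(\ell(s),\ell(t)) \ge \lfloor |s-t|/N \rfloor - A$, so $\ell$ is
undistorted.
\end{proof}

\subsection{One-ended quotients are rigid}

Let $X'$ be a quotient of $\C(S')$, where $\xi(S') \ge 2$, and write $G'$ and
$o'$ for the corresponding group and base curve.

\begin{theorem}\label{thm:lift}
Suppose $X$ is one-ended and $f \colon X \to X'$ is a quasi-isometry.  Then
there is a quasi-isometry $F \colon G \to G'$ such that
$d_{X'}(F(h)o', f(ho))$ is bounded independently of $h$.
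\end{theorem}

\begin{proof}
We also write $f$ for the boundary map.  All bounds below may depend on $f$,
but not on $h$.

First we claim that $f$ sends $K$-tame pairs to $K'$-tame pairs, where $K'$
depends on $K$.  Let $(\lambda,\mu)$ be $K$-tame, and let $x'$ be a vertex of
a geodesic of $\C(S')$ from $f\lambda$ to $f\mu$.  Choose $x$ with $f(x)$
close to $x'$ in $X'$.  A quasi-isometry distorts Gromov products by bounded
multiplicative and additive amounts.  So $(\lambda|\mu)_x$ is bounded, and
Lemma \ref{lem:detours exist} gives $R$-detours at $x$ with length bounded in
terms of $K$ and $R$.  Fix $R$ large in terms of $f$.  Joining the images of
consecutive vertices by geodesics then gives an $R_0$-detour at $x'$ of
bounded length, where $R_0$ is the constant of Lemma
\ref{lem:detours suffice} for $X'$.  That lemma proves the claim.

For $h \in G$, the pair $(fh\lambda_0, fh\mu_0)$ is therefore uniformly tame.
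A geodesic of $\C(S')$ joining this pair passes within bounded $X'$-distance
of $f(ho)$.  By Lemma \ref{lem:tame}(4) we may choose $F(h) \in G'$ with
$d_{X'}(F(h)o', f(ho))$ bounded and $fh\lambda_0 \in T_{K_1}(F(h))$, where
$K_1$ is independent of $h$.

For every $K$ there is now a $K'$ such that
\begin{equation}\label{eq:tame sets}
f(T_K(h)) \subseteq T_{K'}(F(h)) \quad \text{for all } h \in G.
\end{equation}
Indeed, if $\lambda \in T_K(h)$ is not $h\lambda_0$, then
$(h\lambda_0,\lambda)$ is tame by Lemma \ref{lem:tame}(1).  Its image is tame
by the claim, and Lemma \ref{lem:tame}(2) applies.

Suppose $d_G(h,k) \le 1$.  By Lemma \ref{lem:tame}(3), $h\lambda_0$ lies in
$T_K(h) \cap T_K(k)$ for a uniform $K$.  By \eqref{eq:tame sets} its image
lies in $T_{K'}(F(h)) \cap T_{K'}(F(k))$.  As $F(h)o'$ and $F(k)o'$ are a
bounded distance apart in $X'$, Lemma \ref{lem:tame}(5) bounds
$d_{G'}(F(h),F(k))$.  So $F$ is coarsely Lipschitz.

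The graph $X'$ is also one-ended, so a coarse inverse of $f$ gives a coarsely
Lipschitz map $\bar F \colon G' \to G$ in the same way.  Applying
\eqref{eq:tame sets} twice shows that $h\lambda_0 \in T_{K''}(\bar F F(h))$
for a uniform $K''$.  Also $d_X(\bar F F(h)o, ho)$ is bounded.  By Lemma
\ref{lem:tame}(5), $\bar F F$ is a bounded distance from the identity, and
similarly so is $F \bar F$.  Hence $F$ is a quasi-isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(a)]
Let $F \colon G \to G$ be given by Theorem \ref{thm:lift}, and regard it as a
quasi-isometry of the marking graph.  For the surfaces we allow, every such
quasi-isometry is a bounded distance from the action of some
$\psi \in \MCG^\pm(S)$ \cite{BKMM}.  So $d_\C(F(h)o, \psi h o)$ is bounded,
and hence so is $d_{X'}(f(ho), \psi h o)$.  The orbit $Go$ is coarsely dense
in $\C$, so $f$ is a bounded distance from $\psi$.
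\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
By Theorem \ref{thm:lift}, $\MCG(S)$ and $\MCG(S')$ are quasi-isometric.  The
largest dimension of a quasiflat in $\MCG(S)$ is $3g-3$ \cite{BM}, so the
genera agree, and Theorem \ref{thm:dichotomy}(a) applies.  The last statement
now follows from Theorem \ref{thm:examples}, proved below.  Indeed, the disc
set of a handlebody is unbounded in $\C(S)$, so no mapping class induces a
quasi-isometry $\C_D(S) \to \C(S)$.
\end{proof}

\section{The Gromov boundary of quotients}\label{sec:boundary}

In this section we give a criterion for $\partial X$ to be path connected.
Write $\Lambda(Y) \subseteq \EL$ for the limit set of $Y \in \Y$.  It is
closed, and it is disjoint from $\partial X$, as $Y$ is quasiconvex.  The
following lemma will show that, in our examples, $\partial X$ is exactly the
complement of these limit sets.

\begin{lemma}\label{lem:bounded rays}
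Let $\gamma$ be a geodesic ray of $\C$ which is bounded in $X$.  Then there
is a subray $\gamma'$ and a constant $k$ such that each initial segment of
$\gamma'$ lies in the $k$-neighbourhood, in $\C$, of some member of $\Y$.
\end{lemma}

\begin{proof}
Let $D$ be the diameter of $\gamma$ in $X$.  For each $t$ choose vertices
$\gamma(0) = x_0, \ldots, x_D = \gamma(t)$, with consecutive ones equal or
adjacent in $X$.  Let $\gamma(t_j)$ be a closest point of $\gamma$ to $x_j$
in $\C$.  Along a subsequence of values of $t$, each $t_j$ is either constant
or tends to infinity.  So for some $j$, the number $t_j$ is constant while
$t_{j+1} \to \infty$.  Then $x_j$ and $x_{j+1}$ are eventually far apart in
$\C$, so they lie in a common member of $\Y$.  The segment
$\gamma[t_j,t_{j+1}]$ lies uniformly close to $[x_j,x_{j+1}]$, and hence to
that member.
\end{proof}

\subsection{Shadows of pants paths}

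Gabai \cite{Gab09} proved that $\EL$ is path connected and locally path
connected.  It is also completely metrizable, the map to $\EL$ from the
filling laminations in $\PML$ is continuous, and preimages of compact sets
under this map are compact \cite[Section 1]{Gab14}.

We say a subset of $\EL$ \emph{lies over} $O \subseteq \PML$ if every
projective measure on each of its laminations belongs to $O$.  For a
multicurve $\sigma$, let $|\sigma| \subset \PML$ be the closed simplex it
spans.  For a weighted multicurve $w$ and $\kappa \ge 1$, let
$N_\kappa(w) \subset \PML$ be the compact set obtained by multiplying the
weights of $w$, independently, by factors in $[1/\kappa,\kappa]$.  A
\emph{weighted path} is a finite concatenation of paths in
$\ML \setminus \{0\}$, each lying in the cone spanned by one multicurve.

\begin{lemma}\label{lem:shadow}
For each finite set of curves $\mathcal F$ there is a $\kappa$ with the
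following property.  Let $w \colon [0,1] \to \ML$ be a weighted path using
only curves of $\mathcal F$.  Let $O$, $O_0$ and $O_1$ be open subsets of
$\PML$ containing $\bigcup_t N_\kappa(w(t))$, $N_\kappa(w(0))$ and
$N_\kappa(w(1))$ respectively.  Then there is a path in $\EL$ lying over $O$,
whose endpoints lie over $O_0$ and $O_1$.
\end{lemma}

\begin{proof}
Let $\tau_a$ be the left Dehn twist about $a$.  Fix $\nu \in \EL$.  By
Gabai's theorem there is a compact path connected set $\Omega \subset \EL$
containing $\nu$, and containing $\tau_a \nu$ for every $a \in \mathcal F$.
The set $\hat\Omega \subset \ML$ of unit length measures on laminations of
$\Omega$ is compact.  So there is a $\kappa$ with
$1/\kappa \le i(\mu,a) \le \kappa$ for all $\mu \in \hat\Omega$ and
$a \in \mathcal F$.

For a multicurve $v = \sum v_a a$ with non-negative integer weights, put
$\tau^v = \prod \tau_a^{v_a}$.  For every $\mu \in \ML$ and every curve $c$
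we have
\begin{equation}\label{eq:twist}
\Big| i(\tau^v\mu, c) - \sum_a v_a \, i(\mu,a) \, i(a,c) \Big| \le i(\mu,c).
\end{equation}
This is \cite[Proposition 3.4]{FM} when $\mu$ is a curve, and follows in
general by continuity.

Let $s$ be large.  Rounding the path $s \cdot w$ gives integrally weighted
multicurves $v^0, \ldots, v^r$ such that:
\begin{itemize}
\item the weights of each $v^j$ are within two of those of $s \cdot w(t)$ for
some $t$, where $t = 0$ for $v^0$ and $t = 1$ for $v^r$;
\item consecutive terms lie in the cone on a common multicurve in
$\mathcal F$, and differ by one in a single weight.
\end{itemize}
If $v$ and $v + a$ are consecutive terms, in either order, then
$\tau^v\Omega$ and $\tau^{v+a}\Omega$ both contain $\tau^v\tau_a\nu$.  So
$\bigcup_j \tau^{v^j}\Omega$ is path connected.

By \eqref{eq:twist}, the intersection number of $\frac1s \tau^{v^j}\mu$ with
a fixed curve differs by $O(1/s)$ from that of
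$\sum_a w_a(t) \, i(\mu,a) \, a$, uniformly in $j$ and $\mu \in \hat\Omega$.
The latter multicurve represents a point of $N_\kappa(w(t))$.  So by
compactness, for $s$ large, every $\tau^{v^j}\Omega$ lies over $O$, while
$\tau^{v^0}\Omega$ lies over $O_0$ and $\tau^{v^r}\Omega$ lies over $O_1$.
\end{proof}

Recall that the pants graph is connected \cite{HT}.  The two ends of an edge
share a multicurve with $\xi(S)-1$ components, which we call the \emph{facet}
of that edge.

\begin{definition}
Let $\Lambda \subset \EL$ be closed.  A path $P_0, \ldots, P_k$ in the pants
graph \emph{bypasses} $\Lambda$ if, for all open sets
$O \supset \bigcup_j |P_j|$, $O_0 \supset |P_0|$ and $O_1 \supset |P_k|$,
there is a path in $\EL \setminus \Lambda$ lying over $O$, whose endpoints
lie over $O_0$ and $O_1$.

The set $\Lambda$ is \emph{avoidable} if there is a finite index subgroup
$\Gamma < G$, and a non-empty connected $\Gamma$-invariant subgraph
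$\mathcal P$ of the pants graph, such that every path in $\mathcal P$
bypasses $\Lambda$.
\end{definition}

Applying Lemma \ref{lem:shadow} to the open set $O \setminus Z$ gives the
following test.

\begin{corollary}\label{cor:bypass}
Let $Z \subset \PML$ be a closed set containing a measure on each lamination
of $\Lambda$.  Suppose that for every $\kappa$ there is a weighted path $w$,
running from the cone on $P_0$ to the cone on $P_k$ within the cones on the
$P_j$, such that every $N_\kappa(w(t))$ misses $Z$.  Then $P_0, \ldots, P_k$
bypasses $\Lambda$. \qed
\end{corollary}

\subsection{Avoidable sets do not separate}

\begin{lemma}\label{lem:local}
An avoidable set $\Lambda$ is nowhere dense.  Furthermore, every open
neighbourhood $U$ of a point $\lambda \in \EL$ contains an open neighbourhood
$U'$ of $\lambda$ such that any two points of $U' \setminus \Lambda$ are
joined by a path in $U \setminus \Lambda$.
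\end{lemma}

\begin{proof}
We begin with an observation.  There is a neighbourhood $\hat U$ of $\lambda$
in $\C \cup \EL$ such that, for each multicurve $\sigma \subset \hat U$, all
filling laminations in some neighbourhood of $|\sigma|$ have support in $U$.
To see this, let $Z_U$ be the closure in $\PML$ of the set of measures on
points of $\EL \setminus U$.  By continuity of the forgetful map, $Z_U$
contains no measure on $\lambda$.  If multicurves $\sigma_j$ converge to
$\lambda$ and $z_j \in |\sigma_j|$, then by (F1) any accumulation point of
the $z_j$ has zero intersection with a measure on $\lambda$, and so is
supported on $\lambda$.  Hence $|\sigma_j|$ eventually misses $Z_U$, as
required.

Let $\Gamma$ and $\mathcal P$ be as in the definition, and fix a vertex $P$
of $\mathcal P$.  The orbit $\Gamma o$ is coarsely dense in $\C$, so
$hP \subset \hat U$ for some $h \in \Gamma$.  As the constant path at $hP$
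bypasses $\Lambda$, the set $U \setminus \Lambda$ is non-empty.  So $\Lambda$
is nowhere dense.

Next, there is a $D$ such that, for all $h, k \in \Gamma$, the vertices $hP$
and $kP$ are joined by a path in $\mathcal P$ whose curves lie within $D$ of
$[ho,ko]$.  Indeed, take the path given by (F4), and move each of its
vertices a bounded distance into $\Gamma$.  Consecutive vertices then differ
by elements $s$ from a fixed finite subset of $\Gamma$.  For each such $s$
fix a path in $\mathcal P$ from $P$ to $sP$, and concatenate translates of
these.

By hyperbolicity there is an open neighbourhood $\hat U'$ of $\lambda$ in
$\C \cup \EL$ such that $\hat U$ contains the $D$-neighbourhood of any
geodesic joining two vertices of $\hat U'$.  Put $U' = U \cap \hat U'$, and
let $\mu_1, \mu_2 \in U' \setminus \Lambda$.  Choose path connected open
neighbourhoods $U_i \subseteq U \setminus \Lambda$ of $\mu_i$, and let
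$\hat U_i$ be given by the observation.  Choose $h_i \in \Gamma$ with $h_i o$
so close to $\mu_i$ that $h_i o \in \hat U'$ and $h_i P \subset \hat U_i$.
There is a path in $\mathcal P$ from $h_1P$ to $h_2P$ whose curves all lie in
$\hat U$.  It bypasses $\Lambda$, so there is a path in $U \setminus \Lambda$
from a point of $U_1$ to a point of $U_2$.  Extend this within $U_1$ and
$U_2$ to a path from $\mu_1$ to $\mu_2$.
\end{proof}

\begin{theorem}\label{thm:criterion}
The complement in $\EL$ of a countable union of avoidable sets is dense, path
connected and locally path connected.
\end{theorem}

\begin{proof}
Let the sets be $\Lambda_1, \Lambda_2, \ldots$, and let $E$ be the complement
of their union.  Density follows from Lemma \ref{lem:local} and Baire's
theorem.  By Gabai's theorem it is enough to show that $U \cap E$ is path
connected for each path connected open set $U \subseteq \EL$.

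Let $\mu, \nu \in U \cap E$.  The space of paths in $U$ from $\mu$ to $\nu$,
with the compact-open topology, is non-empty and completely metrizable.  The
paths missing $\Lambda_i$ form an open subset, and we claim that it is dense.
Given a path and $\epsilon > 0$, use Lemma \ref{lem:local} to subdivide the
path so that its $j$th piece lies in an open set $U_j'$, where any two points
of $U_j' \setminus \Lambda_i$ are joined in $U_j \setminus \Lambda_i$, and
$U_j \subseteq U$ has diameter less than $\epsilon$.  Move each subdivision
point off $\Lambda_i$ within $U_j' \cap U_{j+1}'$, and rejoin consecutive
points in $U_j \setminus \Lambda_i$.  The new path is $\epsilon$-close to the
old one, which proves the claim.  By Baire's theorem, some path misses every
$\Lambda_i$.
\end{proof}

\section{The compression body graph}\label{sec:compression}

In this section $S$ is closed, of genus $g \ge 3$.  The disc sets $D(V)$ are
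uniformly quasiconvex \cite{MM3}.  We write $\Lambda(V)$ for the limit set of
$D(V)$ in $\EL$, and prove the following.

\begin{theorem}\label{thm:compression}
For every handlebody $V$ bounded by $S$, the set $\Lambda(V)$ is avoidable.
The boundary of $\C_D(S)$ is $\EL \setminus \bigcup_V \Lambda(V)$, and it is
dense in $\EL$, path connected and locally path connected.
\end{theorem}

The identification of the boundary is due to Maher and Schleimer \cite{MS}.

\subsection{Disc-busting multicurves}

Fix a handlebody $V$, and let $Z(V)$ be the closure of $D(V)$ in $\PML$.  By
(F1), each lamination in $\Lambda(V)$ has a measure in $Z(V)$.  A multicurve
is \emph{disc-busting} if it has positive intersection number with every
meridian of $V$.  The next lemma is an instance of the classical wave
argument, which goes back to Whitehead; compare Masur \cite{Masur}.

\begin{lemma}\label{lem:busting}
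No weighted multicurve with disc-busting support lies in $Z(V)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be disc-busting.  Choose a cut system $\alpha$ of meridians
minimizing $i(\alpha,\sigma)$, and let $\Sigma$ be the planar surface
obtained by cutting $S$ along $\alpha$.  Any essential curve of $S$ lying in
$\Sigma$ is a meridian.  No component of $\sigma$ is a meridian, so $\sigma$
meets $\Sigma$ in a collection of essential arcs.

Suppose meridians $c_j$ converge in $\PML$ to a weighted multicurve with
support $\sigma$.  Realize all curves as geodesics.  Each arc of
$\sigma \cap \Sigma$ is a limit of arcs of $c_j \cap \Sigma$.  So for large
$j$, the meridian $c_j$ contains an arc isotopic in $\Sigma$ to each arc of
$\sigma \cap \Sigma$.  In particular $c_j$ crosses $\alpha$.  An outermost
arc of intersection of the corresponding discs gives a \emph{wave}: an arc
$\omega$ of $c_j \cap \Sigma$ with both endpoints on the same side of one
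curve $p \in \alpha$.  As $\omega$ does not cross any arc of
$c_j \cap \Sigma$, we may isotope it in $\Sigma$ to be disjoint from
$\sigma$.

Surgering $p$ along $\omega$ gives two meridians $p_1$ and $p_2$ in $\Sigma$,
with $i(p_1,\sigma) + i(p_2,\sigma) \le i(p,\sigma)$.  Both terms are
positive, so both are less than $i(p,\sigma)$.  One of $p_1$ and $p_2$
separates the two copies of $p$ in $\partial\Sigma$, and exchanging it for
$p$ gives another cut system.  This contradicts minimality.
\end{proof}

\subsection{Detecting meridians in homology}

Let $H = H_1(S;\Z)$, and let $L(V) < H$ be the kernel of $H \to H_1(V;\Z)$.
This is a Lagrangian direct summand.  A facet has so small a complement that
its failure to be disc-busting forces $L(V)$ into special position.

\begin{lemma}\label{lem:certificate}
For each facet $\sigma$ there is a finite set $\mathcal B(\sigma)$ of pairs
$(B,r)$, where $B < H$ and $r \ge 1$ satisfy $\operatorname{rank} B < g + r$,
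with the following property.  If $\sigma$ is disjoint from a meridian of a
handlebody $V'$, then for some $(B,r) \in \mathcal B(\sigma)$ the group
$L(V') \cap B$ contains a rank $r$ direct summand of $H$.
\end{lemma}

\begin{proof}
A non-separating meridian represents a primitive element of $L(V')$.  If $c$
is a separating curve, let $h \le g/2$ be the genus of a side of least genus,
and let $H_c < H$ be the homology of that side, of rank $2h$.  If $c$ is a
meridian, its disc cuts $V'$ into two handlebodies, so $L(V') \cap H_c$ is a
rank $h$ direct summand of $H$.

The complement of $\sigma$ consists of pairs of pants, and one piece $W$
which is a one-holed torus or a four-holed sphere.  Let $H_W < H$ be the
image of $H_1(W;\Z)$.  A curve disjoint from $\sigma$ is either a component
of $\sigma$, or a non-peripheral curve in $W$.

For each component $c$ of $\sigma$, include in $\mathcal B(\sigma)$ the pair
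$(\Z[c],1)$ if $c$ is non-separating, and the pair $(H_c,h)$ if $c$ is
separating.  Include also $(H_W,1)$, which accounts for all curves in $W$
that do not separate $S$.  This is allowed, as
$\operatorname{rank} H_W \le 3 \le g$.

It remains to consider non-peripheral curves $c \subset W$ which separate
$S$.  These exist only if $W$ is a four-holed sphere.  Such a curve
partitions $\partial W$ into two pairs, and we choose one curve $c$ for each
partition which occurs.  Any other such curve with the same partition is the
image of $c$ under a product $\psi$ of Dehn twists in $W$.  As
$(\psi - 1)H \subseteq H_W$, we have $\psi H_c \subseteq H_c + H_W$.  So the
pair $(H_c + H_W, h)$ accounts for all of these curves.

We check the rank condition for this pair.  The group $H_W$ is generated by
the four boundary classes.  Two of them lie in $H_c$, and the other two sum
to zero, as $c$ is null-homologous.  So the rank of $H_c + H_W$ is at most
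$2h+1$.  This is less than $g + h$, since $h \le g/2$ and $g \ge 3$.
\end{proof}

\begin{proposition}\label{prop:network}
For every handlebody $V$ there is a finite index subgroup $\Gamma < G$, and a
non-empty connected $\Gamma$-invariant subgraph $\mathcal P$ of the pants
graph, such that the facet of every edge of $\mathcal P$ is disc-busting.
\end{proposition}

\begin{proof}
The order of the choices matters.  We first choose a finite graph, then the
position of $V$, and finally a prime.

Fix a symplectic basis $a_i, b_i$ of $H$.  Let $c_1, \ldots, c_l$ be simple
closed curves representing the classes
\[ a_i, \quad b_i, \quad a_i + a_j, \quad b_i + b_j, \quad a_i + b_j
\qquad (i \ne j). \]
As $g \ge 3$, the Torelli group $\mathcal I$ is finitely generated
\cite{Joh}.  Fix a pants decomposition $P$.  Choose a finite connected
subgraph $\mathcal K$ of the pants graph which contains $P$, contains $sP$
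for each $s$ in a finite generating set of $\mathcal I$, and for each $i$ has
a vertex containing $c_i$.  Let $\mathcal B$ be the union of the sets
$\mathcal B(\sigma)$ over the facets $\sigma$ of the edges of $\mathcal K$.

Let $(B,r) \in \mathcal B$.  We claim that the Lagrangians of
$H \otimes \mathbb C$ meeting $B \otimes \mathbb C$ in dimension at least $r$
form a proper subvariety of the Lagrangian Grassmannian.  Since
$\operatorname{rank} B < g + r$, there is a subspace $B_0$ of
$B \otimes \mathbb C$ with dimension at most $g$ and codimension less than
$r$.  Each Lagrangian in question contains a line of $B_0$.  The Lagrangians
containing a given line form a variety of dimension $g(g-1)/2$.  So the set
in question has dimension at most $(g-1) + g(g-1)/2$, which is less than the
dimension $g(g+1)/2$ of the Lagrangian Grassmannian.  This proves the claim.

The group $G$ surjects onto $\Sp(2g,\Z)$, which is Zariski dense in
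$\Sp(2g,\mathbb C)$.  The proposition is unaffected by replacing $V$ with a
translate.  So we may assume that
\[ \operatorname{rank}(L(V) \cap B) < r
\quad \text{for all } (B,r) \in \mathcal B. \]
Ranks of integer matrices are unchanged modulo all but finitely many primes.
So there is a prime $N$ such that, for all $(B,r) \in \mathcal B$, the images
of $L(V)$ and $B$ in $H/NH$ meet in dimension less than $r$.

Let $\Gamma$ be generated by $\mathcal I$ and the twist powers
$\tau_{c_1}^N, \ldots, \tau_{c_l}^N$, and put $\mathcal P = \Gamma\mathcal K$.
For each generator $s$ of $\Gamma$, the graphs $s\mathcal K$ and $\mathcal K$
share a vertex.  So $\mathcal P$ is connected, as in Putman's method
\cite{Put}.

Next we show that $\Gamma$ has finite index.  Write
$t_u(x) = x + \langle x,u \rangle u$ for the transvection along $u \in H$.
If $\langle u,v \rangle = 0$, then
\[ t_{u+v}^N \, t_u^{-N} \, t_v^{-N}(x)
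 = x + N\big( \langle x,u \rangle v + \langle x,v \rangle u \big). \]
Hence the image of $\Gamma$ in $\Sp(2g,\Z)$ contains the $N$th power of the
elementary matrix of every root.  By a theorem of Tits \cite{Tits}, in rank
at least two these powers generate a subgroup of finite index.  As $\Gamma$
contains $\mathcal I$, it has finite index in $G$.

Finally, let $\sigma$ be the facet of an edge of $\mathcal K$, and suppose
that $h\sigma$ is disjoint from a meridian of $V$, for some $h \in \Gamma$.
Then $\sigma$ is disjoint from a meridian of $h^{-1}V$.  By Lemma
\ref{lem:certificate}, for some $(B,r) \in \mathcal B$ the images of
$h^{-1}L(V)$ and $B$ in $H/NH$ meet in dimension at least $r$.  But $\Gamma$
acts trivially on $H/NH$, so this contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compression}]
Let $\Gamma$ and $\mathcal P$ be given by Proposition \ref{prop:network}.
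Every vertex of $\mathcal P$ contains the facet of an edge, and so is
disc-busting.  Given a path $P_0, \ldots, P_k$ in $\mathcal P$, let $w$ be
the piecewise linear weighted path through
\[ P_0, \quad P_0 \cap P_1, \quad P_1, \quad \ldots, \quad P_k, \]
each taken with unit weights.  Every $w(t)$ has disc-busting support.  By
Lemma \ref{lem:busting}, $N_\kappa(w(t))$ misses $Z(V)$ for all $\kappa$, so
by Corollary \ref{cor:bypass} the path bypasses $\Lambda(V)$.  Thus
$\Lambda(V)$ is avoidable.

The stability theorem \cite[Theorem 4.2]{MS} states that if each initial
segment of a geodesic ray lies in the $k$-neighbourhood of some disc set,
then the whole ray lies in a bounded neighbourhood of a single disc set.
Every compression body is contained in a handlebody.  So by Lemma
\ref{lem:bounded rays}, a ray which is bounded in $\C_D(S)$ ends in some
$\Lambda(V)$ with $V$ a handlebody.  This identifies the boundary.  There are
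countably many handlebodies, so Theorem \ref{thm:criterion} completes the
proof.
\end{proof}

\section{The co-symmetric curve graph}\label{sec:symmetric}

In this section $S$ has genus $g$ and $n$ punctures, and either $g \ge 4$, or
$g = 3$ and $n \ge 1$.  For an orbifold cover $p \colon S \to S'$ of degree
at least two, let $Y_p$ be the set of components of preimages of curves in
$S'$.  Here $S'$ is orientable, and its cone points are treated as punctures
when defining curves and the complexity $\xi(S')$.  The sets $Y_p$ are
uniformly quasiconvex \cite{RS09}, and fall into finitely many $G$-orbits
\cite[Section 3]{MMS}.

\begin{theorem}\label{thm:symmetric}
Each set $\Lambda(Y_p)$ is avoidable.  The boundary of $\C_q(S)$ is
$\EL \setminus \bigcup_p \Lambda(Y_p)$, and it is dense in $\EL$, path
connected and locally path connected.
\end{theorem}

In this case general position is enough, because of the following estimate.

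\begin{lemma}\label{lem:codimension}
For every such cover, $\xi(S') \le \xi(S) - 2$.
\end{lemma}

\begin{proof}
Suppose $S'$ has genus $g'$, with $n'$ punctures and $r$ cone points.  The
degree and the cone orders are all at least two, so multiplicativity of Euler
characteristic gives $2g - 2 + n \ge 2(2g' - 2 + n') + r$.  Hence
\[ \xi(S') = 3g' - 3 + n' + r \le 2g - 1 + n - g' - n', \]
and so $\xi(S) - \xi(S') \ge g - 2 + n'$.  As $n' \ge 1$ whenever $n \ge 1$,
this is at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
Give $S'$ a hyperbolic orbifold metric and lift it to $S$, so that the
orbifold fundamental group $\Pi$ acts on $\mathbb H^2$ and contains
$\pi_1(S)$.  Let $Z \subset \PML$ be the closed set of measured laminations
whose lifts to $\mathbb H^2$ are $\Pi$-invariant.  Each curve of $Y_p$ lies
in the support of a weighted multicurve in $Z$, namely the straightened
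preimage of a curve of $S'$.  So by (F1), each lamination in $\Lambda(Y_p)$
has a measure in $Z$.

Let $\sigma$ be a multicurve, and parameterize the positive weights on
$\sigma$ by their logarithms, which lie in $\R^\sigma$.  Suppose some such
weighting lies in $Z$.  Then the lift of $\sigma$ is $\Pi$-invariant.  Call
two components equivalent if they have the same image in $S'$.  These images
are disjoint, and each is a simple closed geodesic or a geodesic arc joining
two cone points of order two.  Replacing each arc by the boundary of its
regular neighbourhood gives a multicurve in $S'$.  So there are at most
$\xi(S')$ equivalence classes, and any weighting in $Z$ is constant on each
class.

Thus, for every $\sigma$, the positive weightings in $Z$ lie in a linear
subspace $E_\sigma \subseteq \R^\sigma$ of dimension at most $\xi(S) - 2$, by
Lemma \ref{lem:codimension}.  Fix $\kappa$, and put
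\[ E_\sigma^\kappa = E_\sigma + [-\log\kappa, \log\kappa]^\sigma. \]
If the logarithm of a weighting $w$ lies outside $E_\sigma^\kappa$, then
$N_\kappa(w)$ misses $Z$.  For a facet $\sigma$ the subspace $E_\sigma$ is
proper, so we may choose such a weighting $w_\sigma$.  For a pants
decomposition $P$ the subspace $E_P$ has codimension at least two.  The image
of $E_P^\kappa$ in $\R^P/E_P$ is compact and convex, so
$\R^P \setminus E_P^\kappa$ is non-empty and path connected.

Suppose that $P = \sigma \cup \{b\}$, where $\sigma$ is a facet.  The compact
set $N_\kappa(w_\sigma)$ misses $Z$, so $N_\kappa(w_\sigma + tb)$ misses $Z$
for all small $t \ge 0$.  We may take $E_P$ to be exactly the set of
logarithms of positive weightings in $Z$ when there are any, and then these
weightings, for small $t > 0$, lie outside $E_P^\kappa$.  When there are
none, every positive weighting $w$ of $P$ has $N_\kappa(w)$ disjoint from
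$Z$.  In either case, any two of the points $w_\sigma$ with
$\sigma \subset P$ are joined by a path $w$ in the cone on $P$ along which
$N_\kappa(w(t))$ misses $Z$.  By Corollary \ref{cor:bypass}, every path in
the pants graph bypasses $\Lambda(Y_p)$.  So this set is avoidable, with
$\Gamma = G$.

To identify the boundary we use a finiteness theorem of Masai
\cite[Lemma 4.5]{Masai}, see also \cite[Section 3]{MMS}.  It states that for
each $k$, if two curves are sufficiently far apart, then only finitely many
translates of $Y_p$ pass within $k$ of both.  Let $\gamma$ be a geodesic ray
which is bounded in $\C_q(S)$.  By Lemma \ref{lem:bounded rays}, each initial
segment of some subray lies within $k$ of a symmetric set.  There are
finitely many orbits of symmetric sets, so by Masai's theorem one symmetric
set occurs for arbitrarily long segments.  Hence $\gamma$ ends in its limit
set.  There are countably many symmetric sets, so Theorem \ref{thm:criterion}
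completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
By Theorems \ref{thm:compression} and \ref{thm:symmetric}, $\partial X$ is
path connected and locally path connected, and by Corollary
\ref{cor:connected} the graph $X$ is one-ended.  Both families of quasiconvex
sets are invariant under $\MCG^\pm(S)$, so there is a homomorphism
$\MCG^\pm(S) \to \QI(X)$.  It is onto by Theorem \ref{thm:dichotomy}(a).

An element of the kernel fixes $\partial X$ pointwise.  As $\partial X$ is
dense in $\EL$, it fixes every ending lamination.  It therefore fixes the
dense set of uniquely ergodic points of $\PML$, and so it fixes every curve.
In genus at least three, only the identity does this.
\end{proof}

\end{document}
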